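\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\Tol}{\mathrm{Tol}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simple-stable representations in every component\\ of the $\PU$ character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\PU$ character variety of a closed surface of genus $g\geqslant2$ has $6g-5$ connected components, indexed by the Toledo invariant. Remfort-Aurat showed that, in the component of Toledo invariant zero, the simple-stable representations form a domain of discontinuity strictly larger than the convex cocompact locus. We prove that this happens in every component except the two maximal ones, where it is impossible. In every genus, each non-maximal component contains a path of simple-stable representations joining a convex cocompact representation to one with dense image. In particular, every component contains convex cocompact representations, which answers a question raised by Bronstein.
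\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $\Gamma_g$ is the fundamental group of a closed oriented surface $\Sigma_g$ of genus $g\geqslant2$. For a rank one Lie group $G$, the group $\mathrm{Out}(\Gamma_g)$ acts on the space $\mathcal X(\Gamma_g,G)$ of conjugacy classes of representations. One would like to know the \emph{domains of discontinuity} of this action, that is, the invariant open sets on which it is properly discontinuous. The basic example is the set $\CC(\Gamma_g,G)$ of \emph{convex cocompact} representations, whose orbit maps are quasi-isometric embeddings.

Following Minsky's work on free groups \cite{Min}, one can ask for uniform quasi-isometric behaviour only along the axes of simple closed curves. This defines the set $S_{\mathcal S}(\Gamma_g,G)$ of \emph{simple-stable} representations. It contains $\CC(\Gamma_g,G)$ and is again a domain of discontinuity \cite[Proposition 4.1]{RA}. The difficulty is to decide where it is larger.

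For $G=\mathrm{PSL}_2(\C)$, Lee \cite{Lee} proved that no point of $\partial\CC(\Gamma_g,G)$ is simple-stable. Tholozan and Wang \cite{TW} found that the analogous statement fails in higher rank. Remfort-Aurat \cite{RA} then proved that $S_{\mathcal S}(\Gamma_g,\PU)$ meets $\partial\CC(\Gamma_g,\PU)$ and contains representations which are not discrete and faithful. Minsky and Wang \cite{MW} have since obtained simple-stable boundary points for $\mathrm{SO}^+(n,1)$ with $n\geqslant4$. The examples in these last two papers are deformations of Fuchsian representations preserving a real hyperbolic plane.

For $\PU$, such deformations reach only one component. By Xia \cite{Xia}, the components of $\mathcal X(\Gamma_g,\PU)$ are the level sets $\mathcal X_\tau$ of the Toledo invariant, where $\tau\in\frac23\Z$ and $|\tau|\leqslant2g-2$. The examples of \cite{RA} lie in $\mathcal X_0$. By Toledo \cite{Tol}, the two \emph{maximal} components, where $|\tau|=2g-2$, consist of convex cocompact representations. Our main result treats all the others.

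\begin{mainthm}\label{A}
Let $g\geqslant2$ and $\tau\in\frac23\Z$ with $|\tau|<2g-2$. The domain of discontinuity $S_{\mathcal S}(\Gamma_g,\PU)$ is strictly larger than $\CC(\Gamma_g,\PU)$ inside $\mathcal X_\tau$. More precisely, there is a continuous path of simple-stable representations of Toledo invariant $\tau$ which
\begin{itemize}
\item starts at a convex cocompact representation,
\item passes through a discrete and faithful representation in $\partial\CC(\Gamma_g,\PU)$,
\item ends at a representation whose image is dense in $\PU$.
\end{itemize}
\end{mainthm}

Together with Toledo's theorem, this settles the question for every component.

\begin{maincor}\label{B}
Let $g\geqslant2$. Every connected component of $\mathcal X(\Gamma_g,\PU)$ contains convex cocompact representations. A component contains a simple-stable representation which is not convex cocompact if and only if it is not maximal.
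\end{maincor}

The first assertion answers a question left open by Bronstein \cite{Bro}. Goldman, Kapovich and Leeb \cite{GKL} constructed convex cocompact representations for all $\tau\in2\Z$ in the allowed range. Discrete and faithful examples with fractional Toledo invariant were found, for particular pairs $(g,\tau)$, by Anan'in, Grossi and Gusevskii \cite{AGG}; see also \cite{BG}. Bronstein \cite{Bro} realized $|\tau|=2g-2-\frac23d$ when $g$ is large compared to $d$.

Our construction does not use the triangle groups of \cite{RA}. We cut $\Sigma_g$ along a separating curve $\beta$. On each side we start from a representation of the modular group, in the family studied by Gusevskii--Parker \cite{GP} and Falbel--Parker \cite{FP}. We open the two cusps and glue. The cusp on one side is a vertical Heisenberg translation, so arbitrarily small perturbations of it include complex reflections of finite order. Approaching such a reflection destroys discreteness. However, it only affects geodesics which wind many times around $\beta$ without crossing it, and these are not simple.

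Gluing pieces of different types to prescribe $\tau$ goes back to \cite{GKL}. Our growth argument on the Farey graph is in the spirit of Bowditch \cite{Bow}, and the separate treatment of small and large turns at a cusp is in the spirit of Weisman \cite{Wei}. We prove directly the estimates we need. We do not address $\mathrm{PU}(n,1)$ for $n\geqslant3$, nor the case of $\mathrm{PSL}_2(\C)$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{prelim} fixes notation and recalls standard facts. Section \ref{modular} introduces the representations of the modular group and proves the main inequality about them. Section \ref{criterion} gives a criterion for simple-stability and for convex cocompactness. Section \ref{main} builds the path and proves Theorem \ref{A}.

\section{Preliminaries}\label{prelim}

\subsection{The complex hyperbolic plane}

We refer to \cite{GolB} for background. We use the Hermitian form
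\[\ip xy=x_2\overline{y_2}-x_1\overline{y_3}-x_3\overline{y_1}\]
on $\C^3$. The space $\h$ of negative lines has holomorphic curvature $-1$, and $\partial\h$ is the space of null lines. Null vectors are always nonzero. From now on $G=\PU$. We lift its elements to $\mathrm U(2,1)$, so the image of a vector is defined up to a unit scalar. We set $a=(1,0,0)$ and $b=(0,0,1)$, viewed as column vectors.

If $\xi,p,q$ are null and $\ip pq$ is a negative real number, then
\begin{equation}\label{pyth}
|\ip\xi{p+q}|^2\geqslant|\ip\xi p|^2+|\ip\xi q|^2 .
\end{equation}
Indeed, we may assume that $p$ and $q$ are positive multiples of $a$ and $b$, and then \eqref{pyth} follows from $2\Re(\xi_1\overline{\xi_3})=|\xi_2|^2\geqslant0$. The Busemann function
\[\mathcal B_\xi([z])=\log\frac{|\ip\xi z|^2}{-\ip zz}\]
is $1$-Lipschitz on $\h$.

We shall use three classical facts about subgroups of $G$.
\begin{itemize}
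\item (Zassenhaus lemma.) A discrete subgroup generated by elements close enough to the identity is nilpotent. All its hyperbolic elements then have the same axis.
\item (\cite[\S\S4.4--4.5]{CG}.) A subgroup which fixes no point of $\overline{\h}$ and preserves no proper totally geodesic subspace is discrete or dense.
\item (\cite{GM}.) A limit of discrete and faithful representations of $\Gamma_g$ is discrete and faithful.
\end{itemize}

\subsection{Heisenberg translations and the Cygan metric}

The \emph{Cygan metric} on $\partial\h\setminus\{[a]\}$ is given by
\[d_C(p,q)^2=\frac{|\ip pq|}{|\ip pa|\,|\ip qa|}.\]
It satisfies the triangle inequality. An element of $G$ sending $a$ to $\mu a$ multiplies it by $|\mu|$. For $u\in\C$ and $s,\ell,\theta,\nu\in\R$, set
\[N(u,s)=\begin{pmatrix}1&\overline u&\frac{|u|^2}2+is\\0&1&u\\0&0&1\end{pmatrix},\qquad
E(\ell,\theta,\nu)=\begin{pmatrix}e^\ell&0&i\nu\\0&e^{i\theta}&0\\0&0&e^{-\ell}\end{pmatrix},\]
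\[B(u,\ell,\theta,\nu)=N(u,0)^{-1}E(\ell,\theta,\nu)N(u,0).\]
The $N(u,s)$ are the \emph{Heisenberg translations}. For $B=B(u,\ell,\theta,\nu)$ and $k\geqslant1$, a direct computation gives
\begin{equation}\label{power}
B^kb=\Bigl(|u|^2(\cosh k\ell-e^{ik\theta})+i\nu\sigma_k,\ \ u(e^{ik\theta}-e^{-k\ell}),\ \ e^{-k\ell}\Bigr),
\quad \sigma_k=\sum_{j=0}^{k-1}e^{(k-1-2j)\ell}.
\end{equation}
If $\ell=0$ and $\nu\neq0$, then $B$ is parabolic. If $\ell>0$, then $B$ is hyperbolic, with translation length $2\ell$ and attracting point $[a]$, and
\begin{equation}\label{conj}
HBH^{-1}=E(\ell,\theta,0)\qquad\text{for}\quad H=N\Bigl(u,\frac\nu{2\sinh\ell}\Bigr).
\end{equation}
Note that an upper triangular element of $\mathrm U(2,1)$ is determined by its diagonal and its last column.

\subsection{The Toledo invariant}

The \emph{Cartan invariant} of three distinct boundary points is
\[\mathbb A(p,q,r)=\arg\bigl(-\ip pq\ip qr\ip rp\bigr)\in[-\pi/2,\pi/2].\]
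We set $\mathbb A=0$ if two of the points coincide. It equals $0$ on the boundary of a real plane, and $\pm\pi/2$ for distinct points on the boundary of a complex line.

Let $\rho:\Gamma_g\to G$ be a representation. Triangulate $\Sigma_g$, allowing loops and multiple edges, and map the vertices of the lifted triangulation equivariantly to $\partial\h$. With a suitable sign convention,
\begin{equation}\label{toledo}
\Tol(\rho)=\frac1\pi\sum_\Delta\mathbb A(\Delta),
\end{equation}
where the sum is over the positively oriented triangles of $\Sigma_g$. Indeed, the K\"ahler area of geodesic triangles is an invariant cocycle on $\overline{\h}$ which equals $2\mathbb A$ on ideal triangles; see \cite{Tol} and \cite[\S7.1]{GolB}. Complex conjugation changes the sign of $\Tol$.

\subsection{Simple-stable representations}

Fix a hyperbolic metric on $\Sigma_g$ and a continuous $\rho$-equivariant map $F:\widetilde\Sigma_g\to\h$. We say that $\rho$ is \emph{stable along} a set of geodesics of $\widetilde\Sigma_g$ if the restrictions of $F$ to these geodesics are quasi-isometric embeddings with uniform constants. Thus $\rho$ is convex cocompact if it is stable along all geodesics, and \emph{simple-stable} if it is stable along the lifts of simple closed geodesics. By the Morse lemma, this agrees with the definitions of \cite{RA}.

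\begin{lem}\label{cross}
Let $\beta$ be a simple closed geodesic. If $\rho$ is stable along the lifts of the closed geodesics (resp.\ simple closed geodesics) which cross $\beta$, then $\rho$ is convex cocompact (resp.\ simple-stable).
\end{lem}

\begin{proof}
Stability along a set of geodesics implies stability along its closure. The geodesics which cross a lift of $\beta$ form a dense open set, and lifts of closed geodesics are dense. This proves the first statement.

Let $\gamma$ be a simple closed geodesic not crossing $\beta$, and let $\delta$ be a simple closed geodesic crossing both. The images of $\delta$ under powers of the Dehn twist about $\gamma$ are simple and cross $\beta$. Every lift of $\gamma$ is a limit of lifts of their geodesic representatives.
\end{proof}

\section{Representations of the modular group}\label{modular}

\subsection{Definition}

The group $\mathrm{PSL}_2(\Z)$ is generated by $\mathsf s:z\mapsto-1/z$ and $\mathsf t:z\mapsto z+1$, with relations $\mathsf s^2=(\mathsf{ts})^3=1$. Let $0<|\alpha|<\pi/2$, and put $c=\cos\alpha$ and $\eta=e^{i\alpha/2}$. Consider the elements of $\mathrm U(2,1)$
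\[S=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&\sqrt{2c}\,\eta&\eta^2\\0&\eta^2&\sqrt{2c}\,\eta\\0&0&1\end{pmatrix},\]
and write $p_k=T^kb=(z_k,w_k,1)$ for $k\in\Z$. The vectors $b,a,p_1$ form a basis, and $TS$ acts by $b\mapsto a\mapsto p_1\mapsto\eta^2b$. Hence $(TS)^3$ is scalar, and $\mathsf s\mapsto S$, $\mathsf t\mapsto T$ defines a representation $r_\alpha:\mathrm{PSL}_2(\Z)\to G$. These representations appear in \cite{GP,FP}.

To the vertex $\gamma(\infty)$ of the Farey tessellation we attach the vector $r_\alpha(\gamma)a$, which is well defined up to a unit scalar. So $\infty$ corresponds to $a$ and the integer $k$ corresponds to $p_k$. Vectors attached to adjacent vertices have a product of modulus $1$. We orient the hyperbolic plane so that the triangle $(0,\infty,1)$ is positive. Then every positive Farey triangle has Cartan invariant $\mathbb A(b,a,p_1)=\alpha$.

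Comparing diagonals and last columns, we find
\begin{equation}\label{cusp}
T=B\bigl(u,0,\alpha,\cot(\alpha/2)\bigr),\qquad u=\frac{\sqrt{2c}}{2i\sin(\alpha/2)},\qquad |u|^2=\frac c{1-c}.
\end{equation}
In particular $T$ is parabolic, and \eqref{power} gives
\begin{equation}\label{zk}
(1-c)z_k=c(1-e^{ik\alpha})+ik\sin\alpha .
\end{equation}

\subsection{An inequality around the cusp}

\begin{lem}\label{fan}
Let $\xi$ be a null vector and put $h(p)=|\ip\xi p|$. Suppose that $h(p_j)\leqslant h(a)$ and $h(p_{j'})\leqslant h(a)$, where $|j-j'|\geqslant2$. Then $|j-j'|=2$ and $h(p_{(j+j')/2})<h(a)$.
\end{lem}

\begin{proof}
Using complex conjugation and a power of $T$, we may assume that $\alpha>0$, $j=0$ and $j'=k\geqslant2$. The hypothesis shows that $\xi$ is not a multiple of $a$, so we normalize $\xi=(\xi_1,\xi_2,1)$. Then $h(a)=1$, $|\xi_1|\leqslant1$ and $|\xi_2|\leqslant\sqrt2$.

\emph{The case $k\geqslant4$.} Both $p_0$ and $p_k$ are within Cygan distance $1$ of $\xi$, so $|z_k|=d_C(p_0,p_k)^2\leqslant4$. We get a contradiction by showing that $|z_k|>k$. If $k\alpha\leqslant\pi$, then \eqref{zk} gives
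\[(1-c)\,\Re\bigl(e^{-ik\alpha/2}z_k\bigr)=k\sin\alpha\,\sin(k\alpha/2)\geqslant k\sin^2\alpha>k(1-c).\]
If $k\alpha>\pi$, then $k\sin\alpha\geqslant2k\alpha/\pi>2$, and
\[(1-c)(\Im z_k-k)\geqslant k(\sin\alpha+c-1)-c=c\Bigl(\frac{2k\sin\alpha}{1+c+\sin\alpha}-1\Bigr)>0 .\]

\emph{The case $k=3$.} We have $z_3=\eta^2(3+4c+2c\eta^2)$ and $|w_3|=\sqrt{2c}\,(1+2c)$. Hence $|z_3|\geqslant3+4c+2c^2$, and
\[h(p_3)\geqslant|z_3|-1-\sqrt2\,|w_3|\geqslant1+c+(1+2c)(1-\sqrt c)^2>1,\]
which is again a contradiction.

\emph{The case $k=2$.} We have $\overline\eta\,p_2+\eta\,p_0=2\cos(\alpha/2)(a+p_1)$ and $\ip a{p_1}=-1$. By \eqref{pyth},
\[2\geqslant h(p_0)+h(p_2)\geqslant2\cos(\alpha/2)\sqrt{1+h(p_1)^2}.\]
Therefore $h(p_1)\leqslant\tan(\alpha/2)<1$.
\end{proof}

\subsection{Opening the cusp}

An ideal triangulation of a once-punctured surface of genus $g'\geqslant1$ has $4g'-2$ triangles. Gluing ideal triangles without shearing identifies this surface with $\mathbb H^2/\Lambda$, where $\Lambda$ is a torsion-free subgroup of $\mathrm{PSL}_2(\Z)$ of index $n=12g'-6$. The group $\Lambda$ acts transitively on the Farey vertices, and the stabilizer of $\infty$ is generated by $\mathsf t^n$.

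\begin{lem}\label{section}
The map $\mathrm{Hom}(\Lambda,G)\to G$, $\varphi\mapsto\varphi(\mathsf t^n)$, has a continuous section on a neighbourhood of $T^n$ which sends $T^n$ to $r_\alpha|_\Lambda$.
\end{lem}

\begin{proof}
In a suitable free basis of $\Lambda$, this map is the product of commutators $G^{2g'}\to G$. By \cite[\S3.7]{Gol}, it is a submersion at every representation whose centralizer is discrete.

An element centralizing $r_\alpha(\Lambda)$ fixes the parabolic fixed points $[a],[p_0],[p_1]$. A lift multiplies these three basis vectors by scalars $\lambda_1,\lambda_2,\lambda_3$. Their pairwise products are nonzero, so $\lambda_i\overline{\lambda_j}=1$ for $i\ne j$. Hence the $\lambda_i$ are equal and the centralizer is trivial.
\end{proof}

\section{A criterion for simple-stability}\label{criterion}

\subsection{A tree of Farey graphs}

Let $\beta$ be a simple closed geodesic cutting $\Sigma_g$ into surfaces $Y_1$ and $Y_2$ of genus $1$ and $g-1$. Identify the interior of $Y_i$ with a surface $\mathbb H^2/\Lambda_i$ as above, preserving orientations. The indices are $n_1=6$ and $n_2=12g-18$. The two sides induce opposite orientations on $\beta$, so
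\[\Gamma_g=\Lambda_1*_{\langle\beta\rangle}\Lambda_2,\qquad\text{where $\beta=\mathsf t^{n_1}$ in $\Lambda_1$ and $\beta=\mathsf t^{-n_2}$ in $\Lambda_2$.}\]

We call the lifts of $\beta$ to $\widetilde\Sigma_g$ \emph{vertices}. Each lift of $Y_i$ carries a copy of the Farey graph, whose vertices are its boundary lines. We call this copy a \emph{sheet of type $i$}. Every vertex lies in one sheet of each type, and the incidence graph of vertices and sheets is a tree $\mathcal T$.

Let $\widetilde\beta$ be the axis of $\beta$. It is the vertex $\infty$ of the sheet $\F_i$ stabilized by $\Lambda_i$. Let $f^i_j$ be the oriented edge of $\F_i$ from $j$ to $\infty$, and call it \emph{basic} if $0\leqslant j<n_i$. Every oriented edge $e$ is the image of a unique basic edge under a unique element $\gamma(e)\in\Gamma_g$. We write $\overline e$ for the reverse of $e$.

A \emph{turn} is a pair $(f,f')$ of distinct oriented edges with the same head. Its \emph{twist} is the integer $k$ such that $\gamma(f')=\gamma(f)\beta^k$. If $f$ and $f'$ lie in different sheets, the turn is a \emph{crossing}. Otherwise it is a translate of some $(f^i_j,f^i_{j'})$, and its \emph{gap} is $|j-j'|$. A turn of gap $2$ has a \emph{middle edge}, the corresponding translate of $f^i_{(j+j')/2}$.

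\subsection{Expanding turns}

In the rest of this section, $\rho:\Gamma_g\to G$ satisfies $\rho(\beta)=E(\ell,\theta,0)$ with $\ell>0$. We attach the point $\rho(\gamma)[a]$ to the vertex $\gamma\widetilde\beta$. For an oriented edge $e$, the points attached to its head and tail are represented by the vectors
\[e^+=\rho(\gamma(e))a,\qquad e^-=\rho(\gamma(\overline e))a .\]
We shall require that
\begin{equation}\label{norm}
\tfrac12\leqslant|\ip{e^+}{e^-}|\leqslant2 .
\end{equation}
Given a null vector $\xi$, we again write $h(p)=|\ip\xi p|$, and we say that $e$ is \emph{ascending} if $h(e^-)<h(e^+)$.

\begin{defi}
Let $\lambda>1$. A turn $(f,f')$ of twist $k$ is \emph{$\lambda$-expanding} if
\[h(f'^-)\geqslant\lambda e^{|k|\ell}\,h(f^+)\]
for every null vector $\xi$ for which $f$ is ascending and, when the gap is $2$, the middle edge is not ascending.
\end{defi}

This property is $\Gamma_g$-invariant. The next two lemmas provide expanding turns.

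\begin{lem}\label{near}
Fix $i\in\{1,2\}$ and $0<|\alpha|<\pi/2$, and put $C=1+\max_{0\leqslant j<n_i}d_C(b,p_j)$. For every integer $n\geqslant2$ there are $\lambda>1$ and a neighbourhood $U$ of $r_\alpha|_{\Lambda_i}$ with the following property. If $\rho|_{\Lambda_i}=H\varphi H^{-1}$, where $\varphi\in U$ and $H$ is a Heisenberg translation, then in the sheets of type $i$:
\begin{enumerate}
\item[1)] every edge satisfies \eqref{norm}, and $d_C(Hb,f^-)\leqslant C$ for every basic edge $f$;
\item[2)] the Cartan invariant of every positive triangle is within $1/n_i$ of $\alpha$;
\item[3)] every turn whose gap lies between $2$ and $n$ is $\lambda$-expanding.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Ha=a$, we may apply $H^{-1}$ to all vectors and work with $\varphi$. Modulo $\Gamma_g$, only finitely many edges, triangles and turns are involved. As $\varphi\to r_\alpha|_{\Lambda_i}$, we have $\ell\to0$, $(f^i_j)^+\to a$ and $(f^i_j)^-\to p_j$, up to unit scalars. This gives 1) and 2).

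Suppose that 3) fails for all $\lambda$ and $U$. Then it fails for one turn $(f^i_j,f^i_{j'})$ along a sequence with $\varphi\to r_\alpha|_{\Lambda_i}$ and $\lambda\to1$. Give the corresponding vectors $\xi$ Euclidean norm $1$ and pass to a limit. The limiting null vector satisfies $h(p_j)\leqslant h(a)$ and $h(p_{j'})\leqslant h(a)$. If the gap is $2$, it also satisfies $h(p_{(j+j')/2})\geqslant h(a)$. This contradicts Lemma \ref{fan}.
\end{proof}

\begin{lem}\label{far}
Assume \eqref{norm} for all edges. Let $(f,f')$ be a turn at $\widetilde\beta$, and write $f^+=\mu a$ and $f'^+=\mu'a$ with $\mu,\mu'>0$. If
\[d_C(f^-,f'^-)\geqslant6\max(\mu,\mu'),\]
then $(f,f')$ and $(f',f)$ are $8$-expanding.
\end{lem}

\begin{proof}
The hypothesis is symmetric, so we only treat $(f,f')$. Put $M=\max(\mu,\mu')$ and suppose that $f$ is ascending. Since $h(a)=h(f^+)/\mu$ and $|\ip{f^-}a|\geqslant1/(2\mu)$, we have $d_C(\xi,f^-)^2\leqslant2\mu^2$. Hence $d_C(\xi,f'^-)\geqslant4M$, and
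\[h(f'^-)=d_C(\xi,f'^-)^2\,h(a)\,|\ip{f'^-}a|\geqslant\frac{8M^2}{\mu\mu'}\,h(f^+)=8e^{|k|\ell}h(f^+).\qedhere\]
\end{proof}

\subsection{The criterion}

\begin{prop}\label{crit}
Assume \eqref{norm} for all edges, and let $\lambda>1$. Suppose that every crossing is $\lambda$-expanding.
\begin{enumerate}
\item[1)] If every turn of gap at least $2$ is $\lambda$-expanding, then $\rho$ is convex cocompact.
\item[2)] If, for $i=1,2$, every turn in a sheet of type $i$ with gap between $2$ and $n_i+1$ is $\lambda$-expanding, then $\rho$ is simple-stable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be a lift of a closed geodesic crossing $\beta$, assumed simple in case 2). By Lemma \ref{cross}, it suffices to show that $F|_L$ is a quasi-isometric embedding with constants independent of $L$. Let $x\neq y$ be two vertices crossed by $L$, and let $\xi$ represent the point attached to $x$.

We first define a predecessor $P(z)$ for each vertex $z\ne x$. The segment of $\mathcal T$ from $x$ to $z$ ends with a vertex $x'$, a sheet $\F$, and $z$.
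\begin{itemize}
\item If $z$ is adjacent to $x'$ in $\F$, put $P(z)=x'$.
\item Otherwise, consider the last edge crossed by the geodesic from $x'$ to $z$ in the Farey tessellation of $\F$. Its endpoints span a triangle with $z$. Name them $v,w$ so that the edge from $w$ to $v$ is not ascending, and put $P(z)=v$.
\end{itemize}
In the second case, the geodesic from $x'$ to $v$ crosses fewer edges than the one from $x'$ to $z$. So iterating $P$ leads to $x'$, and eventually to $x$. Starting from $y$, we obtain a path $x=x_0,\dots,x_r=y$ with $x_{j-1}=P(x_j)$. Let $e_j$ be the edge from $x_{j-1}$ to $x_j$, and let $k_j$ be the twist of the turn $(e_j,\overline e_{j+1})$.

\medskip\noindent\textbf{Claim 1.} \emph{Every $e_j$ is ascending, and $h(e_{j+1}^+)\geqslant\lambda e^{|k_j|\ell}h(e_j^+)$.}

\smallskip
The edge $e_1$ is ascending because $h(e_1^-)=0$, while $h(e_1^+)>0$ by \eqref{norm}. Suppose that $e_j$ is ascending. We have $h(e_{j+1}^-)=e^{k_j\ell}h(e_j^+)$, so the stated inequality will imply that $e_{j+1}$ is ascending. Apply the notation above to $z=x_{j+1}$. If $x_j=x'$, the turn is a crossing and we are done.

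Otherwise $x_j=v$. Using an automorphism of the Farey tessellation, choose coordinates on $\F$ in which $v=\infty$, $w=0$ and $z=1$. Then $x'<0$. The predecessor $x_{j-1}$ of $v$ is an integer with $|x_{j-1}-x'|<1$. So $x_{j-1}\leqslant0$, and the gap of the turn is $1-x_{j-1}$.

The gap is not $1$, since $e_j$ is ascending and the edge from $w$ to $v$ is not. If the gap is $2$, the middle edge is the edge from $w$ to $v$, which is not ascending. This proves the inequality in case 1).

In case 2), it remains to bound the gap. Let $i$ be the type of $\F$, and let $y'$ be the vertex following $\F$ on the segment of $\mathcal T$ from $x$ to $y$. Then $z$ is obtained from $y'$ by applying $P$ zero or more times inside $\F$. The map $P$ sends $[-\infty,0]\setminus\{x'\}$ into $[-\infty,0]$, so $0<y'<\infty$. The geodesic $L$ enters the corresponding lift of $Y_i$ through $x'$ and leaves it through $y'$. The stabilizer of $v$ acts on $\F$ by the translations in $n_i\Z$. If $y'-x'>n_i$, the pairs $\{x',y'\}$ and $\{x'+n_i,y'+n_i\}$ interlace, so $L$ crosses one of its translates. This is impossible. Hence $n_i\geqslant y'-x'>-x_{j-1}-1$, and the gap is at most $n_i+1$. Claim 1 is proved.

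\medskip
Put $\gamma_j=\gamma(e_j)$. Since $\gamma(\overline e_{j+1})=\gamma_j\beta^{k_j}$, the element $(\gamma_j\beta^{k_j})^{-1}\gamma_{j+1}$ lies in a fixed finite set. So consecutive terms of the sequence
\begin{equation}\label{seq}
\gamma_1,\ \gamma_1\beta^{\pm1},\ \dots,\ \gamma_1\beta^{k_1},\ \gamma_2,\ \gamma_2\beta^{\pm1},\ \dots,\ \gamma_{r-1}\beta^{k_{r-1}},\ \gamma_r
\end{equation}
are at bounded word distance. Fix $o\in\h$ on the axis of $\rho(\beta)$. Below, $O(1)$ denotes a quantity bounded in terms of $\rho$ and $o$ only.

\medskip\noindent\textbf{Claim 2.} \emph{For each term $\gamma_j\beta^l$ of \eqref{seq}, we have
$\mathcal B_\xi\bigl(\rho(\gamma_j\beta^l)o\bigr)=2\log h(e_j^+)+2\ell|l|+O(1)$.}

\smallskip
Choose unit scalars so that $\ip{e_j^+}{e_j^-}<0$, and put $q=e_j^++e_j^-$. Then $[q]$ is the image under $\rho(\gamma_j)$ of one of finitely many points of $\h$. We have $1\leqslant-\ip qq\leqslant4$ by \eqref{norm}. By \eqref{pyth} and Claim 1, we also have $h(e_j^+)\leqslant h(q)\leqslant2h(e_j^+)$. This proves the case $l=0$.

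In general, $\rho(\gamma_j\beta^l)o$ is at distance $2\ell|l|$ from $\rho(\gamma_j)o$, which gives the upper bound. It is at distance $2\ell(|k_j|-|l|)+O(1)$ from $\rho(\gamma_{j+1})o$, which gives the lower bound by Claim 1. Claim 2 is proved.

\medskip
By Claim 1, the number $2\log h(e_j^+)+2\ell|l|$ increases by at least $2\min(\ell,\log\lambda)$ at each step of \eqref{seq}. Since $\mathcal B_\xi$ is $1$-Lipschitz, the image of \eqref{seq} under the orbit map is a quasi-geodesic of $\h$ with uniform constants. The orbit map is Lipschitz, so \eqref{seq} also defines a uniform quasi-geodesic in $\widetilde\Sigma_g$. Its endpoints lie at bounded distance from the lines $x$ and $y$.

Finally, let $x$ and $y$ tend to the two ends of $L$. By the Morse lemma, any compact segment of $L$ eventually lies in a uniform neighbourhood of this quasi-geodesic. Hence $F|_L$ is a quasi-isometric embedding with uniform constants.
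\end{proof}

\section{Simple-stable representations with prescribed Toledo invariant}\label{main}

Let $\tau\in\frac23\Z$ with $|\tau|<2g-2$. Using complex conjugation, we assume that $0\leqslant\tau\leqslant2g-\frac83$.

\subsection{The construction}

For each side $Y_i$ we shall choose an angle $\alpha_i$ and an integer $K_i\geqslant1$. Apply Lemma \ref{near} with $\alpha=\alpha_i$ and $n=(K_i+1)n_i$. It provides a neighbourhood $U_i$, a constant $\lambda_i>1$, and a constant $C_i$ which does not depend on $K_i$. We put $M_i=(6+2C_i)^2$. Lemma \ref{section} then gives an open neighbourhood $V_i$ of $r_{\alpha_i}(\beta)$ in $G$ and a continuous map $\Phi_i:V_i\to U_i$ such that $\Phi_i(B)$ sends $\beta$ to $B$.

The choices are made in the following order.

\medskip\noindent\textbf{(1) The first side.} Take $\alpha_1=\pi/3$. By \eqref{cusp},
\[r_{\alpha_1}(\beta)=T^6=E(0,0,\nu_1),\qquad\nu_1=6\sqrt3 .\]
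For $t\in\{0,2\}$ and $z>0$, put
\[\psi_t(z)=t\,\frac{1-e^{-iz}}z+i(1-t).\]
This function does not vanish: if its real part is zero, its value is $i(1-t)$. Its modulus tends to $1$ at $0$ and at $\infty$. So $|\psi_t|\geqslant c_0$ for some $c_0>0$. Choose $K_1$ with $\nu_1c_0K_1>M_1$.

\medskip\noindent\textbf{(2) The rotation angle.} For an integer $m\geqslant3$ and $t\in[0,2]$, put
\[\theta=-\frac{2\pi}m,\qquad u_1=\sqrt{t\nu_1/|\theta|},\qquad B_1(t,\ell)=B\bigl(u_1,\ell,\theta,(1-t)\nu_1\bigr).\]
As $m\to\infty$, we have $u_1^2(1-e^{i\theta})\to it\nu_1$ and $u_1(e^{i\theta}-1)\to0$. By \eqref{power}, $B_1(t,0)\to E(0,0,\nu_1)$ uniformly in $t$. Fix $m$ so large that $B_1(t,0)\in V_1$ for all $t\in[0,2]$ and
\begin{equation}\label{mlarge}
\frac{\nu_1}{4|\theta|}\geqslant4(6+C_1)^2 .
\end{equation}

\medskip\noindent\textbf{(3) The second side.} Define $\alpha_2$ by
\[n_2\alpha_2=3\pi\Bigl(\tau-\frac23\Bigr)+\frac{2\pi}m .\]
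The first term on the right lies in $2\pi\Z\cap[-2\pi,(6g-10)\pi]$, while $n_2\pi/2=(6g-9)\pi$. Hence $0<|\alpha_2|<\pi/2$ and $-n_2\alpha_2\equiv\theta\pmod{2\pi}$. By \eqref{cusp}, there is $u_2\in\C$ such that
\[r_{\alpha_2}(\beta)=B(u_2,0,\theta,\nu_2),\qquad\nu_2=-n_2\cot(\alpha_2/2)\ne0 .\]
Choose $K_2$ with $|\nu_2|K_2>M_2+|u_2|^2$, and put $B_2(\ell)=B(u_2,\ell,\theta,\nu_2)$.

\medskip\noindent\textbf{(4) The gluing.} Put $t_0=0$ if $\nu_2<0$, and $t_0=2$ if $\nu_2>0$. Let $I$ be the closed interval with endpoints $t_0$ and $1$. Let $\ell>0$ be small enough that $B_2(\ell)\in V_2$ and $B_1(t,\ell)\in V_1$ for all $t\in I$. Put
\[s_1=\frac{(1-t)\nu_1}{2\sinh\ell},\qquad s_2=\frac{\nu_2}{2\sinh\ell},\qquad H_i=N(u_i,s_i).\]
The choice of $I$ ensures that $s_1s_2\leqslant0$. Let $\varphi_1=\Phi_1(B_1(t,\ell))$ and $\varphi_2=\Phi_2(B_2(\ell))$. By \eqref{conj}, both representations $H_i\varphi_iH_i^{-1}$ send $\beta$ to $E(\ell,\theta,0)$. They therefore define a representation
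\[\rho_t:\Gamma_g\to G,\qquad\rho_t|_{\Lambda_i}=H_i\varphi_iH_i^{-1},\]
which depends continuously on $t\in I$ and satisfies the conclusions of Lemma \ref{near} on both sides.

\subsection{Properties of the path}

All constants other than $\ell$ are now fixed.

\begin{prop}\label{P1}
For all $t\in I$, we have $\Tol(\rho_t)=\tau$.
\end{prop}

\begin{proof}
Slide the ends of all arcs of the two ideal triangulations to one point of $\beta$, and complete the result to a triangulation of $\Sigma_g$. It consists of the original triangles and, on each side, one triangle having $\beta$ as an edge. Send each vertex of the lifted triangulation to the point attached to the lift of $\beta$ containing it. The two extra triangles then have Cartan invariant $0$.

The side $Y_i$ contributes $n_i/3$ other triangles. By \eqref{toledo} and Lemma \ref{near}, the number $\pi\Tol(\rho_t)$ is within $2/3$ of
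\[\frac{n_1\alpha_1+n_2\alpha_2}3=\pi\tau+\frac{2\pi}{3m}.\]
Thus $|\Tol(\rho_t)-\tau|<2/3$. Both numbers lie in $\frac23\Z$, so they are equal.
\end{proof}

\begin{prop}\label{P2}
For $\ell$ small enough, every crossing is $8$-expanding and $\rho_t$ is simple-stable, for all $t\in I$.
\end{prop}

\begin{proof}
Put $C_2'=C_2+|u_2|$. Take $\ell$ so small that $\sinh\ell\leqslant|\theta|$ and $|s_2|\geqslant4(6+C_2')^2$. Since $\max(t,|1-t|)\geqslant1/2$, inequality \eqref{mlarge} gives
\[\bigl|u_1^2/2+is_1\bigr|\geqslant4(6+C_1)^2 .\]

Up to translation and order, a crossing is a pair $(f,\beta^kf_*)$, where $f$ is a basic edge of $\F_1$, $f_*$ is a basic edge of $\F_2$, and $k\in\Z$. In the notation of Lemma \ref{far}, we have $\mu=1$ and $\mu'=e^{k\ell}$.

The point $f^-$ is within Cygan distance $C_1$ of $N(u_1,s_1)b$. The point $f_*^-$ is within $C_2$ of $N(u_2,s_2)b$, hence within $C_2'$ of $N(0,s_2)b$. Applying $\rho_t(\beta)^k$, we see that $(\beta^kf_*)^-$ is within $\mu'C_2'$ of $N(0,\mu'^2s_2)b$.

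Let $D$ be the Cygan distance between $N(u_1,s_1)b$ and $N(0,\mu'^2s_2)b$. Since $s_1s_2\leqslant0$,
\[D^2=\bigl|u_1^2/2+i(s_1-\mu'^2s_2)\bigr|\geqslant\max\Bigl(\bigl|u_1^2/2+is_1\bigr|,\ \mu'^2|s_2|\Bigr).\]
Hence $D\geqslant(6+C_1)+\mu'(6+C_2')$, and $d_C\bigl(f^-,(\beta^kf_*)^-\bigr)\geqslant6+6\mu'$. By Lemma \ref{far}, all crossings are $8$-expanding.

As $(K_i+1)n_i\geqslant n_i+1$, Lemma \ref{near} and part 2) of Proposition \ref{crit} apply with $\lambda=\min(\lambda_1,\lambda_2,8)$.
\end{proof}

\begin{prop}\label{P3}
For $\ell$ small enough, $\rho_{t_0}$ is convex cocompact.
\end{prop}

\begin{proof}
By Proposition \ref{P2}, Lemma \ref{near} and part 1) of Proposition \ref{crit}, it is enough to show that the turns of $\F_i$ with gap larger than $(K_i+1)n_i$ are $8$-expanding. Up to translation and order, such a turn is $(f,\beta^kf_*)$, where $f,f_*$ are basic edges of $\F_i$ and $k\geqslant K_i$.

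Let $B=B(u,\ell,\theta,\nu)$ denote $B_1(t_0,\ell)$ if $i=1$, and $B_2(\ell)$ if $i=2$. Conjugating by $H_i$ and using Lemma \ref{near}, we get
\[d_C\bigl(f^-,(\beta^kf_*)^-\bigr)\geqslant d_C(b,B^kb)-2C_ie^{k\ell}.\]
By Lemma \ref{far}, it therefore suffices to prove that
\[J_k(\ell):=e^{-2k\ell}\,d_C(b,B^kb)^2\geqslant M_i\qquad\text{for all }k\geqslant K_i .\]
Formula \eqref{power} gives
\begin{equation}\label{Jk}
J_k(\ell)=e^{-k\ell}\Bigl||u|^2(\cosh k\ell-e^{ik\theta})+i\nu\sigma_k\Bigr|\geqslant|\nu|\sum_{j=0}^{k-1}e^{-(2j+1)\ell}-|u|^2 .
\end{equation}
The right-hand side increases with $k$, and tends to $|\nu|k-|u|^2$ as $\ell\to0$. For $i=2$, the choice of $K_2$ completes the proof.

For $i=1$ we have $|\nu|=\nu_1$. Choose $K'\geqslant K_1$ with $\nu_1K'>M_1+u_1^2$. For small $\ell$, inequality \eqref{Jk} handles all $k\geqslant K'$. For the finitely many remaining $k\geqslant K_1$, we have
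\[\lim_{\ell\to0}J_k(\ell)=\nu_1k\,\bigl|\psi_{t_0}(k|\theta|)\bigr|\geqslant\nu_1c_0K_1>M_1 .\qedhere\]
\end{proof}

\begin{prop}\label{P4}
For $\ell$ small enough, $\rho_1(\Gamma_g)$ is dense in $G$.
\end{prop}

\begin{proof}
Let $t=1$. Since $m\theta=-2\pi$, we have $\varphi_1(\beta^m)=B(u_1,m\ell,0,0)$. This element is hyperbolic with attracting point $[a]$, and it tends to the identity as $\ell\to0$.

Choose $\delta_1,\delta_2,\delta_3\in\Lambda_1$ sending $\infty$ to $0,\infty,1$ respectively. As $\ell\to0$, the representation $\varphi_1$ converges to $\Phi_1(B_1(1,0))$. So the three hyperbolic elements $\varphi_1(\delta_j\beta^m\delta_j^{-1})$ tend to the identity. By Lemma \ref{near}, their attracting points have Cartan invariant within $1/6$ of $\pi/3$. In particular these points are distinct, so the three elements have no common axis. By the Zassenhaus lemma, $\varphi_1(\Lambda_1)$ is not discrete for small $\ell$. Hence neither is $\rho_1(\Gamma_g)$.

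The boundary of an invariant totally geodesic subspace contains all attracting points. We have found three of them whose Cartan invariant is neither $0$ nor $\pm\pi/2$. So $\rho_1(\Gamma_g)$ preserves no point of $\h$, geodesic, real plane or complex line.

It fixes no boundary point either. Otherwise, the modulus of the eigenvalue on the corresponding null line would define a homomorphism $\Gamma_g\to\R_{>0}$. This homomorphism would send the commutator $\beta$ to $e^{\pm\ell}\ne1$, which is impossible. By \cite{CG}, the image is dense.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $\ell>0$ small enough for Propositions \ref{P2}, \ref{P3} and \ref{P4}. By Propositions \ref{P1} and \ref{P2}, $(\rho_t)_{t\in I}$ is a continuous path of simple-stable representations with Toledo invariant $\tau$. The representation $\rho_{t_0}$ is convex cocompact, and $\rho_1$ has dense image.

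Convex cocompactness is an open condition. So, moving from $t_0$ to $1$, there is a first parameter $t_*\neq t_0$ at which it fails. Then $\rho_{t_*}$ lies in $\partial\CC(\Gamma_g,\PU)$. It is discrete and faithful, being a limit of discrete and faithful representations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The components are the sets $\mathcal X_\tau$ by \cite{Xia}, and Theorem \ref{A} covers the non-maximal ones. By \cite{Tol}, a representation in a maximal component preserves a complex line and acts on it faithfully, discretely and cocompactly. It is therefore convex cocompact.
\end{proof}

\end{document}
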